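\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{open}{Open problem}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\avg{\mathbb{E}_\theta}
\newcommand\norm[1]{\|#1\|}
\newcommand\ab[1]{\lvert #1\rvert}
\newcommand\inn[1]{\langle #1\rangle}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\title{The uncertainty principle from every angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can a unit vector of $L^2(\R^d)$ and its Fourier transform be in $L^p$, for $p<2$? And does Hardy's theorem survive if the Gaussian bounds in it are rearranged arbitrarily? We answer both questions, with sharp constants and in every dimension, when the Fourier transform is accompanied by its fractional powers. For every $0<p<2$, the geometric mean of the $L^p$ norms of the fractional Fourier transforms is minimized exactly by the time-frequency shifts of the standard Gaussian. Hardy's theorem holds for rearrangements with its classical threshold, and we classify the functions at the threshold. For $p\geq 1$, finitely many transforms suffice to approach the sharp constant. We fall short of the original questions, which involve the Fourier transform alone and remain open.
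\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Some uncertainty principles measure how far from the origin a function lives. Others measure only how much room it takes up, and allow that room to be scattered anywhere in space. Much less is known about the second kind, and this paper concerns two problems about them. Throughout, we write $\hat f(\xi)=\int_{\R^d} f(x)e^{-2\pi i x\cdot \xi}\dd x$, and
\[
	g(x)=2^{d/4}e^{-\pi \ab x^2}, \qquad \text{so that}\qquad \norm g_p=2^{d/4}p^{-d/(2p)}.
\]

The first problem is to find the best lower bound on $\norm f_p\norm{\hat f}_p/\norm f_2^2$ for $0<p<2$. Equivalently, one asks for the best uncertainty principle for R\'enyi entropies of a common order $\alpha=p/2<1$. For a pair of conjugate orders the answer is known and Gaussians are optimal \cite{BB}; the non-conjugate case was studied by Zozor, Portesi, and Vignat \cite{ZPV}. The entropic uncertainty principle of Beckner \cite{Beckner} and Bia\l ynicki-Birula and Mycielski \cite{BiMy}, combined with Jensen's inequality, gives
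\begin{equation}\label{eq:beckner}
	\norm f_p\norm{\hat f}_p \geq (e/2)^{d(1/p-1/2)}\norm f_2^2.
\end{equation}
The case $p=1$ has attracted attention because of its connection to the sign uncertainty principle. Here (\ref{eq:beckner}) gives roughly $1.166^d$, while $g$ achieves $2^{d/2}\approx 1.414^d$. Edwin \cite{Edwin} recently proved that the best constant for radial functions grows roughly like $1.267^d$, so Gaussians are not optimal, and asked whether general functions have the same rate. As $p \to 0$ the gap widens: (\ref{eq:beckner}) only bounds $\int \ab f^p\int\ab{\hat f}^p$ from below by about $(e/2)^d$, whereas the Gaussian value is about $p^{-d}$.

The second problem concerns Hardy's theorem \cite{Hardy}, which says that if $\ab f$ and $\ab{\hat f}$ are both at most $Ce^{-\pi a\ab x^2}$ with $a>1$, then $f=0$. Let us write
\[
	u \preceq v \qquad\text{if}\qquad \ab{\{\ab u>\lambda\}} \leq \ab{\{\ab v>\lambda\}} \text{ for all }\lambda>0,
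\]
and suppose we only know that $f,\hat f\preceq Ce^{-\pi a\ab x^2}$. When $d=1$, Nazarov's uncertainty principle for sets of finite measure \cite{Nazarov} shows that $f=0$ once $a$ exceeds some absolute constant. Jaming's extension \cite{Jaming} of that principle to $\R^d$ gives the same conclusion only under the much faster decay $e^{-a\ab x^{2d}}$. Gaussian decay would suffice if the exponent $\ab S\ab\Sigma$ in Jaming's inequality could be lowered to $(\ab S\ab\Sigma)^{1/d}$, as conjectured in \cite{Jaming}. This conjecture is open in general, and even it would not identify the threshold for $a$.

\subsection{Turning through all the angles}

The Fourier transform acts on phase space as a rotation by a right angle, and rotation by an arbitrary angle $\theta$ is implemented by the \emph{fractional Fourier transform} $\F_\theta$. We write $f_\theta=\F_\theta f$, so that $f_0=f$ and $f_{\pi/2}=\hat f$. Physically, $f_\theta$ is the state of a harmonic oscillator at time $\theta$, and the densities $\ab{f_\theta}^2$ are what one measures in quantum tomography. Let $\avg$ denote the average over $\theta\in[0,2\pi)$, and for $0\neq f\in L^2(\R^d)$ define\footnote{The function $\theta\mapsto\norm{f_\theta}_p\in(0,\infty]$ is lower semicontinuous, by Fatou's lemma and the continuity of $\theta \mapsto f_\theta$ in $L^2$. So it is bounded away from zero, and $M_p(f)$ is a well-defined element of $(0,\infty]$.}
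\[
	M_p(f)=\exp\left(\avg \log \norm{f_\theta}_p\right).
\]
The usual way to bound such an average, as in \cite{DFMM}, is to apply a two-transform inequality to each pair $(f_\theta,f_{\theta+\pi/2})$. This is sharp for Shannon entropy, but for $M_p$ it can never do better than the two-transform constant. Our first result gives the truth.

\begin{thm}[Sharp norm uncertainty principle]\label{thm:main}
	For every $d\geq 1$, every $0<p<2$, and every non-zero $f\in L^2(\R^d)$,
	\[
		M_p(f)\geq 2^{d/4}p^{-d/(2p)}\norm f_2.
	\]
	Equality holds if and only if $f(x)=ce^{-\pi\ab x^2+b\cdot x}$ for some $c \in \C\setminus\{0\}$ and $b\in\C^d$.
\end{thm}

Our second result says that, once all angles are used, rearranging the bounds in Hardy's theorem costs nothing.

\begin{thm}[Hardy's theorem for rearrangements]\label{thm:hardy}
	Let $f\in L^2(\R^d)$, let $a,C>0$, and let $N\geq 0$. Suppose that
	\[
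		f_\theta\preceq C(1+\ab x)^Ne^{-\pi a\ab x^2}
	\]
	for all $\theta$ in a dense set of angles. If $a>1$, then $f=0$. If $a=1$, then $f(x)=P(x)e^{-\pi\ab x^2+b\cdot x}$, where $b\in\C^d$ and $P$ is a polynomial of degree at most $N$. Conversely, every such $f$ satisfies the hypothesis with $a=1$ and some $C$.
\end{thm}

To be clear about what is achieved: these theorems solve the rotation-invariant versions of the two problems above, which we have not seen posed in print. They assume more than the original problems do, and they settle neither Edwin's question nor Jaming's conjecture.

The proofs rest on one pointwise estimate. The harmonic oscillator has non-negative spectrum, so anything that we measure along a classical trajectory is the boundary value of a holomorphic function of $e^{-i\theta}$. By Jensen's formula, the overlap of $f$ with a Gaussian wave packet is then at most the geometric mean of these measurements along the packet's trajectory. (Using positivity of the energy in this way goes back to Khalfin's work on the decay of unstable states \cite{Khalfin}.) We then integrate over all trajectories, pairing each angle with the one perpendicular to it. Only the distribution of $\ab{f_\theta}$ enters in this last step, which is why the shape of its level sets is irrelevant.

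\subsection{Outline of the paper}

Section \ref{sec:tools} sets up notation and proves the pointwise estimate and an averaging lemma. In Section \ref{sec:norms} we prove Theorem \ref{thm:main}, examine what remains true for finitely many angles, and record some consequences. Section \ref{sec:hardy} proves Theorem \ref{thm:hardy}, and needs only Section \ref{sec:tools} and Proposition \ref{prop:small-p}. Three technical arguments, including the equality case of Theorem \ref{thm:main}, are in Appendix \ref{sec:appendix}.

\section{The pointwise inequality and how to average it}\label{sec:tools}

\subsection{Rotations of phase space}

Everything in this subsection is standard; see \cite{Folland}. Let $\Pi_k$ be the orthogonal projection of $L^2(\R^d)$ onto the span of the Hermite functions of total degree $k$, so that $\Pi_0 h=\inn{h,g}g$. Then
\[
	\F_\theta=\sum_{k\geq 0}e^{-ik\theta}\Pi_k,
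\]
and $f_{\theta+\pi}(x)=f_\theta(-x)$. For $\zeta=(x,\xi)\in\R^{2d}$, let $\rho(\zeta)h(t)=e^{2\pi i\xi\cdot(t-x/2)}h(t-x)$ be the time-frequency shift, and let
\[
	R_\theta\zeta=(x_\theta,\xi_\theta)=(x\cos\theta+\xi\sin\theta,\ \xi\cos\theta-x\sin\theta).
\]
These are related by $\F_\theta\rho(\zeta)=\rho(R_\theta\zeta)\F_\theta$. In particular, shifting $f$ in time and frequency merely translates each $\ab{f_\theta}$.

Given a window $\phi\in L^2$, we write $V_\phi f(\zeta)=\inn{f,\rho(\zeta)\phi}$, and we abbreviate $V_g$ to $V$. We have $\norm{Vf}_2=\norm f_2$, and
\begin{equation}\label{eq:bargmann}
	\ab{Vf(x,\xi)}=\ab{F(z)}e^{-\pi\ab z^2/2},\qquad z=x-i\xi,
\end{equation}
where $F(z)=2^{d/4}\int f(t)e^{2\pi t\cdot z-\pi\ab t^2-\pi z\cdot z/2}\dd t$ is the \emph{Bargmann transform} of $f$. It is an entire function on $\C^d$ which determines $f$, and the Bargmann transform of $f_\theta$ is $F(e^{-i\theta}z)$. The functions $P(t)e^{-\pi\ab t^2+b\cdot t}$ with $\deg P\leq N$ correspond exactly to the functions $Q(z)e^{b\cdot z/2}$ with $\deg Q\leq N$.

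Our windows will be the Gaussians $\phi_c(x)=e^{-\pi c\ab x^2}$, which for $c>0$ satisfy
\begin{equation}\label{eq:window}
	\inn{g,\phi_c}=2^{d/4}(1+c)^{-d/2}\qquad\text{and}\qquad\norm{\phi_c}_p=(pc)^{-d/(2p)}.
\end{equation}

\subsection{The pointwise inequality}

The next lemma lets us exchange the round window $g$ for any other window, provided that the new one turns with the trajectory.

\begin{lem}[Pointwise inequality]\label{lem:pointwise}
	For all $f,\phi\in L^2(\R^d)$ and all $\zeta\in\R^{2d}$,
	\[
		\ab{\inn{g,\phi}}\,\ab{Vf(\zeta)}\leq \exp\left(\avg\log\ab{V_\phi f_\theta(R_\theta\zeta)}\right).
	\]
\end{lem}
\begin{proof}
	Let $h=\rho(\zeta)^*f$, and set $\Psi(w)=\sum_{k\geq 0}\inn{\Pi_kh,\phi}w^k$. By Cauchy--Schwarz, the coefficients of $\Psi$ are absolutely summable, so $\Psi$ is holomorphic in the unit disc and continuous on its closure. We have
	\[
		\Psi(e^{-i\theta})=\inn{\F_\theta\rho(\zeta)^*f,\phi}=V_\phi f_\theta(R_\theta\zeta)\qquad\text{and}\qquad\Psi(0)=\inn{g,\phi}Vf(\zeta).
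	\]
	So the claim is Jensen's inequality $\log\ab{\Psi(0)}\leq\avg\log\ab{\Psi(e^{-i\theta})}$.
\end{proof}

If we shrink the window to a point, the right-hand side involves only the values of $f_\theta$ along the trajectory. The passage to the limit is carried out in Appendix \ref{sec:appendix}.

\begin{lem}[Pointwise inequality, without a window]\label{lem:point}
	For every $f\in L^2(\R^d)$ and almost every $\zeta \in \R^{2d}$,
	\[
		2^{d/4}\ab{Vf(\zeta)}\leq\exp\left(\avg\log\ab{f_\theta(x_\theta)}\right).
	\]
\end{lem}
\begin{rem}
	Since $\avg\ab{x_\theta}^2=\ab\zeta^2/2$, this is an equality at every $\zeta$ when $f=g$.
\end{rem}

\subsection{Averaging}

To integrate these bounds over $\zeta$, we use H\"older's inequality with a continuum of factors.

\begin{lem}\label{lem:holder}
	Let $G_\theta(\zeta)\geq 0$ be jointly measurable, and suppose that $\int G_\theta\dd\zeta\leq m_\theta$ for almost every $\theta$, where $\log m_\theta$ is integrable. If $0\leq H\leq\exp(\avg\log G_\theta)$ almost everywhere, then
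	\[
		\int H\dd\zeta\leq\exp(\avg\log m_\theta).
	\]
	If equality holds, then for almost every $\theta$ we have $\int G_\theta\dd\zeta=m_\theta$, and $H$ agrees almost everywhere with a constant multiple of $G_\theta$.
\end{lem}
\begin{proof}
	Let $m=\exp(\avg\log m_\theta)$. The inequality of the arithmetic and geometric means gives
	\[
		\frac Hm\leq\exp\left(\avg\log\frac{G_\theta}{m_\theta}\right)\leq\avg\frac{G_\theta}{m_\theta},
	\]
	and the right-hand side has integral at most $1$. For equality, this integral must equal $1$, and for almost every $\zeta$ the ratio $G_\theta(\zeta)/m_\theta$ must equal $H(\zeta)/m$ for almost every $\theta$.
\end{proof}

\section{Uncertainty principles for norms}\label{sec:norms}

We prove the inequality in Theorem \ref{thm:main} in two ranges. For $p>1$ the right window is a Gaussian that narrows as $p$ decreases, and for $p \leq 1$ it has shrunk to a point. The equality case is in Appendix \ref{sec:appendix}.

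\subsection{The range \texorpdfstring{$1<p<2$}{1<p<2}}\label{sec:large-p}

Let $p'$ be the dual exponent of $p$, and let $A_p=(p^{1/p}/p'^{1/p'})^{1/2}$, with $p'^{1/p'}$ read as $1$ when $p=1$. We will need the sharp form of the Hausdorff--Young inequality.

\begin{thm}[Beckner \cite{Beckner}, Lieb \cite{LiebGauss}]\label{thm:hy}
	For $1\leq p\leq 2$ we have $\norm{\hat h}_{p'}\leq A_p^d\norm h_p$. If $1<p<2$, then equality holds only when $h(x)=ce^{-x\cdot Bx+b\cdot x}$, with $c \in \C$, $b\in\C^d$, and $B$ a real positive definite matrix.
\end{thm}

Wigderson and Wigderson \cite{WiWi} derive many uncertainty principles by multiplying two $L^1\to L^\infty$ bounds, one in each direction. The next lemma is a phase-space form of that step, with Hausdorff--Young applied along the fibers as in Lieb's bounds for ambiguity functions \cite{LiebRadar}.

\begin{lem}[Perpendicular pairs]\label{lem:pair}
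	Let $1\leq p<2$, and let $u,v,\phi\in L^2\cap L^p$. Then
	\[
		\iint\ab{V_\phi u(x,\xi)}\,\ab{V_\phi v(\xi,-x)}\dd x\dd\xi\leq\left(A_p^d\norm\phi_p\right)^2\norm u_p\norm v_p.
	\]
\end{lem}
\begin{proof}
	For a function $W$ on $\R^{2d}$, write $\norm W_{p,p'}=\big(\int\norm{W(x,\cdot)}_{p'}^p\dd x\big)^{1/p}$. Up to a phase, $V_\phi u(x,\cdot)$ is the Fourier transform of $u\,\overline{\phi(\cdot-x)}$. Applying Theorem \ref{thm:hy} for each $x$, we get
	\begin{equation}\label{eq:mixed}
		\norm{V_\phi u}_{p,p'}\leq A_p^d\norm\phi_p\norm u_p,
	\end{equation}
	and likewise for $v$. By H\"older's inequality, first in $\xi$ and then in $x$, the integral in the statement is at most
	\[
		\norm{V_\phi u}_{p,p'}\left(\int\left(\int\ab{V_\phi v(\xi,-x)}^p\dd\xi\right)^{p'/p}\dd x\right)^{1/p'},
	\]
	with a supremum over $x$ if $p=1$. As $p\leq p'$, Minkowski's integral inequality bounds the second factor by $\norm{V_\phi v}_{p,p'}$.
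\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main} for $1<p<2$]
	We may assume that $M_p(f)<\infty$. Let $\phi=\phi_c$ for some $c>0$, and define
	\begin{equation}\label{eq:GH}
		H(\zeta)=\inn{g,\phi}^2\ab{Vf(\zeta)}^2,\qquad G_\theta(\zeta)=\ab{V_\phi f_\theta(R_\theta\zeta)}\,\ab{V_\phi f_{\theta+\pi/2}(R_{\theta+\pi/2}\zeta)}.
	\end{equation}
	The square of Lemma \ref{lem:pointwise} says that $H\leq\exp(\avg\log G_\theta)$. Since $R_\theta$ preserves measure and $R_{\pi/2}(x,\xi)=(\xi,-x)$, Lemma \ref{lem:pair} gives
	\[
		\int G_\theta\dd\zeta\leq m_\theta:=\left(A_p^d\norm\phi_p\right)^2\norm{f_\theta}_p\norm{f_{\theta+\pi/2}}_p.
	\]
	Now Lemma \ref{lem:holder} and the identity $\norm{Vf}_2=\norm f_2$ yield $M_p(f)\geq K_p(c)\norm f_2$, where by (\ref{eq:window}),
	\begin{equation}\label{eq:K}
		K_p(c):=\frac{\inn{g,\phi_c}}{A_p^d\norm{\phi_c}_p}=\left(\frac{\sqrt2\,p'^{1/p'}c^{1/p}}{1+c}\right)^{d/2}.
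	\end{equation}
	Take $c=p'/p$. Then $1+c=p'$, so $K_p(c)=(\sqrt2\,p^{-1/p})^{d/2}$, as required.
\end{proof}

\subsection{The range \texorpdfstring{$0<p\leq 1$}{0<p<=1}}

Below $p=1$ we cannot afford a window, since smoothing a function with finely scattered support can increase its $L^p$ norm without bound. So we use Lemma \ref{lem:point} instead, and obtain a statement which is stronger than what we need.

\begin{prop}\label{prop:small-p}
	For every $p>0$ and every non-zero $f\in L^2(\R^d)$, we have $M_p(f)\geq 2^{d/4}\norm{Vf}_{2p}$.
\end{prop}
\begin{proof}
	Again assume that $M_p(f)<\infty$. Let
	\[
		H(\zeta)=\left(2^{d/4}\ab{Vf(\zeta)}\right)^{2p}\qquad\text{and}\qquad G_\theta(\zeta)=\ab{f_\theta(x_\theta)}^p\,\ab{f_{\theta+\pi/2}(\xi_\theta)}^p.
	\]
	Since $\xi_\theta=x_{\theta+\pi/2}$, Lemma \ref{lem:point} says that $H\leq\exp(\avg\log G_\theta)$ almost everywhere. In the coordinates $(x_\theta,\xi_\theta)$ the function $G_\theta$ is a product, so $\int G_\theta\dd\zeta=\norm{f_\theta}_p^p\norm{f_{\theta+\pi/2}}_p^p$. By Lemma \ref{lem:holder}, $\int H \dd \zeta\leq M_p(f)^{2p}$.
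\end{proof}

It remains to bound $\norm{Vf}_{2p}$ from below, and the sharp bound is known.

\begin{thm}[Carlen \cite{Carlen}]\label{thm:carlen}
	For $0<s\leq 2$ and $f\in L^2(\R^d)$, we have $\int\ab{Vf}^s\dd\zeta\geq(2/s)^d\norm f_2^s$.
\end{thm}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main} for $0<p\leq1$]
	Theorem \ref{thm:carlen} with $s=2p$ gives $\norm{Vf}_{2p}\geq p^{-d/(2p)}\norm f_2$. Insert this in Proposition \ref{prop:small-p}.
\end{proof}

\subsection{Finitely many angles: what fails and what survives}

One may hope that a few well-chosen angles already make $g$ optimal. They never do. We prove the following in Appendix \ref{sec:appendix}.

\begin{prop}\label{prop:uniform}
	Let $0<p<2$, and let $\mu$ be a probability measure on $\R/\pi\Z$ other than the uniform one. Then there is an $f$ with $\norm f_2=1$ and $\int\log\norm{f_\theta}_p\dd\mu(\theta)<\log\norm g_p$.
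\end{prop}

However, when $p\geq 1$ little is lost by using finitely many angles, because a small error in the angle can be charged to the window.

\begin{thm}[Norm uncertainty principle, finitely many angles]\label{thm:finite}
	Let $n \geq 2$ be even, let $1\leq p<2$, and let $c\geq 1$. With $K_p(c)$ as in (\ref{eq:K}), every non-zero $f\in L^2(\R^d)$ satisfies
	\[
		\prod_{j=0}^{n-1}\norm{f_{\pi j/n}}_p^{1/n}\geq K_p(c)\left(1+\frac{\pi^2(c^2-1)}{12n^2}\right)^{-\frac d2\left(\frac1p-\frac12\right)}\norm f_2.
	\]
\end{thm}
\begin{proof}
	We may assume that all the norms on the left are finite. Keep $\phi$, $H$, and $G_\theta$ as in (\ref{eq:GH}), and write $\theta=\beta+\alpha$, where $\beta$ is the multiple of $\pi/n$ nearest to $\theta$. Then
	\[
		V_\phi f_\theta(R_\theta\zeta)=V_{\F_{-\alpha}\phi}f_\beta(R_\beta\zeta),
	\]
	and the same holds with $\pi/2$ added to both $\theta$ and $\beta$. So Lemma \ref{lem:pair}, with the window $\F_{-\alpha}\phi$, allows us to take
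	\[
		m_\theta=\left(A_p^d\norm{\F_{-\alpha}\phi}_p\right)^2\norm{f_\beta}_p\norm{f_{\beta+\pi/2}}_p
	\]
	in Lemma \ref{lem:holder}. As $n$ is even, $\beta+\pi/2$ is again a multiple of $\pi/n$.

	The function $\F_{-\alpha}\phi_c$ is a multiple of a complex Gaussian $\phi_{c'}$ with $\re c'=c/(\cos^2\alpha+c^2\sin^2\alpha)$, and it has the same $L^2$ norm as $\phi_c$. Hence
	\[
		\norm{\F_{-\alpha}\phi}_p=\norm\phi_p\left(1+(c^2-1)\sin^2\alpha\right)^{\frac d2\left(\frac1p-\frac12\right)}.
	\]
	Finally, $\alpha$ is uniformly distributed on $[-\frac\pi{2n},\frac\pi{2n}]$, so $\avg\sin^2\alpha\leq\pi^2/(12n^2)$. The claim now follows from Lemma \ref{lem:holder} and the concavity of the logarithm.
\end{proof}

\begin{rem}
	For $p>1$, the choice $c=p'/p$ gives the constant $(1-O_p(n^{-2}))^d\norm g_p$. For $p=1$, the choice $c=n^{2/3}$ gives at least $(1+n^{-2/3})^{-3d/4}\norm g_1$. Four angles are already enough to improve exponentially on (\ref{eq:beckner}). Indeed, taking $p=3/2$ and $c=8/5$, and using $\norm u_{3/2}\leq\norm u_1^{1/3}\norm u_2^{2/3}$, we find that
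	\[
		\left(\norm{f}_1\norm{f_{\pi/4}}_1\norm{f_{\pi/2}}_1\norm{f_{3\pi/4}}_1\right)^{1/2}\geq 1.188^d\,\norm f_2^2.
	\]
\end{rem}

\subsection{Entropies, eigenfunctions, and free particles}

For $0<\alpha<1$, the R\'enyi entropy of a probability density $w$ is $h_\alpha(w)=\frac1{1-\alpha}\log\int w^\alpha$. Thus $h_\alpha(\ab u^2)=\frac{2\alpha}{1-\alpha}\log\norm u_{2\alpha}$ when $\norm u_2=1$, and Theorem \ref{thm:main} takes the following form.

\begin{cor}[Tomographic R\'enyi uncertainty principle]
	If $\norm f_2=1$ and $0<\alpha<1$, then
	\[
		\avg\, h_\alpha(\ab{f_\theta}^2)\geq h_\alpha(g^2)=\frac d2\left(\frac{\log\alpha}{\alpha-1}-\log2\right).
	\]
\end{cor}

If $f$ lies in the range of a single $\Pi_k$, then $\ab{f_\theta}=\ab f$ for every $\theta$, so the average disappears.

\begin{cor}[Eigenfunctions]
	Every eigenfunction $f$ of the harmonic oscillator $-\Delta+4\pi^2\ab x^2$ satisfies $\norm f_p\geq\norm g_p\norm f_2$ for all $0<p<2$.
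\end{cor}

Finally, let $u(t)=e^{it\Delta/(4\pi)}f$ solve the free Schr\"odinger equation. With $\theta=\arctan t$, Mehler's formula gives $\ab{u(t,x)}=(1+t^2)^{-d/4}\ab{f_\theta(x/\sqrt{1+t^2})}$. So Theorem \ref{thm:main} also says that no free wave disperses less, on average, than the Gaussian one.

\begin{cor}[Free particles]
	If $\norm f_2=1$ and $0<p<2$, then
	\[
		\int_\R\log\frac{\norm{e^{it\Delta/(4\pi)}f}_p}{\norm{e^{it\Delta/(4\pi)}g}_p}\,\frac{\mathrm dt}{1+t^2}\geq 0.
	\]
\end{cor}

\section{Hardy's theorem for rearrangements}\label{sec:hardy}

\subsection{Letting \texorpdfstring{$p$}{p} tend to zero}

Hardy's own proof uses the decay of $f$ to extend $\hat f$ to an entire function, and the proof of Escauriaza, Kenig, Ponce, and Vega \cite{EKPV} for Schr\"odinger evolutions uses norms with Gaussian weights. Neither is available here, as a rearranged Gaussian need not have any finite moments. We will instead read off the decay from the growth of $\norm{f_\theta}_p$ as $p\to0$.

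For the endpoint $a=1$ we need one classical fact. When $d=1$ it is immediate from Jensen's formula, and in general it follows by combining that formula with Stoll's criterion for an analytic hypersurface to be algebraic.

\begin{thm}[Stoll \cite{Stoll}; see also \cite{Chirka}]\label{thm:stoll}
	Let $F$ be entire on $\C^d$ with $F(0)\neq0$, and let $m(r)$ be the mean of $\log\ab F$ over the sphere $\ab z=r$. If $m(r)\leq N\log r+O(1)$ as $r\to\infty$, then $F=Qe^h$, where $h$ is entire and $Q$ is a polynomial of degree at most $N$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
	Suppose that $f\neq0$. Time-frequency shifts preserve the hypothesis, and multiplying by a scalar only changes $C$. So we may assume that the Bargmann transform satisfies $F(0)=1$. Let $0<p\leq1/(N+2)$, and let $Y$ be a random vector with density $(ap)^{d/2}e^{-\pi ap\ab x^2}$. For $\theta$ in the given dense set, the hypothesis and the concavity of $t\mapsto t^{Np}$ give
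	\[
		\int\ab{f_\theta}^p\leq C^p(ap)^{-d/2}\,\mathbb E(1+\ab Y)^{Np}\leq C^p(ap)^{-d/2}\left(1+\sqrt{\frac d{2\pi ap}}\right)^{Np}.
	\]
	By lower semicontinuity this holds for every $\theta$. Thus $M_p(f)\leq Kp^{-N/2}(ap)^{-d/(2p)}$, for some $K$ independent of $p$.

	Let $U=\log\ab F$, and let $\gamma_p$ be the probability measure on $\C^d$ with density $p^de^{-\pi p\ab z^2}$. By (\ref{eq:bargmann}) and Proposition \ref{prop:small-p},
	\begin{equation}\label{eq:moment}
		\int e^{2pU}\dd\gamma_p=p^d\norm{Vf}_{2p}^{2p}\leq a^{-d}\left(Kp^{-N/2}\right)^{2p}.
	\end{equation}
	The function $U$ is plurisubharmonic and $U(0)=0$, so $\int U\dd\gamma_p\geq0$. Hence the left-hand side of (\ref{eq:moment}) is at least $1$, while the right-hand side tends to $a^{-d}$ as $p\to0$. This shows that $a\leq1$, and proves the first claim.

	Now let $a=1$. We first show that $F$ has few zeros. The spherical mean $m(r)$ of $U$ is a convex function of $\log r$. Setting $\kappa=\exp\int\log\ab z\dd\gamma_1$ and applying Jensen's inequality twice, we get from (\ref{eq:moment}) that
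	\[
		m(\kappa p^{-1/2})\leq\int U\dd\gamma_p\leq\frac1{2p}\log\int e^{2pU}\dd\gamma_p\leq\log\left(Kp^{-N/2}\right).
	\]
	So $m(r)\leq N\log r+O(1)$, and Theorem \ref{thm:stoll} gives $F=Qe^h$ with $\deg Q\leq N$.

	Next we show that $h$ is affine. Let $\chi(t)=e^{-t}-1+t$. This function is convex and increasing on $[0,\infty)$, it is asymptotic to $t^2/2$ at $0$, and $\chi(\ab t)\leq e^t-1-t$ for all real $t$. Using (\ref{eq:moment}) and $\int U\dd\gamma_p\geq0$, we find that
	\[
		\chi\left(2p\int\ab U\dd\gamma_p\right)\leq\int\left(e^{2pU}-1-2pU\right)\dd\gamma_p\leq\left(Kp^{-N/2}\right)^{2p}-1=O\left(p\log\frac1p\right).
	\]
	Writing $R=p^{-1/2}$, this says that $\int\ab U\dd\gamma_p=O(R\sqrt{\log R})$ as $R \to \infty$. On the ball $\ab z\leq R$, the density of $\gamma_p$ is at least $e^{-\pi}R^{-2d}$, so the average of $\ab U$ over this ball is $O(R\sqrt{\log R})$ as well. The average of $\ab{\log\ab Q}$ is $O(\log R)$, since $\log\ab Q$ is at most $O(\log R)$ on the ball and has mean at least $\log\ab{Q(0)}$. So the harmonic function $\re h=U-\log\ab Q$ has average absolute value $o(R^2)$ over the ball. By the interior estimates for harmonic functions, all of its second derivatives vanish. Thus $h$ is affine, and $f$ has the stated form.

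	Conversely, any $f$ of that form equals $\rho(\zeta)(P_0\,g)$ for some $\zeta$ and some polynomial $P_0$ of degree at most $N$. We have $\F_\theta(P_0\,g)=P_\theta\, g$, where the polynomials $P_\theta$ have degree at most $N$ and uniformly bounded coefficients. Since $\ab{f_\theta}$ is a translate of $\ab{P_\theta}g$, the hypothesis holds with $a=1$.
\end{proof}

\begin{rem}
	Since a dense set of angles suffices, the theorem applies to the iterates $f,\F_\alpha f,\F_\alpha^2f,\dots$ of a single fractional Fourier transform, whenever $\alpha/\pi$ is irrational. The Fourier transform is excluded only because it has finite order.
\end{rem}

\subsection{Limitations and open questions}

For two angles, our method does not improve on (\ref{eq:beckner}). For $p<1$ it does not extend to any finite set of angles, since Theorem \ref{thm:finite} needs a window and Proposition \ref{prop:small-p} needs point values. The following would be a natural step towards Jaming's conjecture, which predicts a positive answer with $n=2$.

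\begin{open}
	For each $d$, do there exist an integer $n$ and a constant $a$ such that the bounds $f_{\pi j/n}\preceq Ce^{-\pi a\ab x^2}$, for $0\leq j<n$, force $f=0$? If so, can one take $a\to1$ as $n\to\infty$?
\end{open}

\appendix
\section{Deferred proofs}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:point}}

Since $\theta\mapsto f_\theta$ is continuous in $L^2$, we may choose $f_\theta(x)$ to be jointly measurable. Let $\psi_c=c^{d/2}\phi_c$, which is an approximate identity as $c\to\infty$, and set
\[
	b_c(\theta,\zeta)=(\ab{f_\theta}*\psi_c)(x_\theta)\qquad\text{and}\qquad b(\theta,\zeta)=\ab{f_\theta(x_\theta)}.
\]
As $\ab{V_{\psi_c}f_\theta(R_\theta\zeta)}\leq b_c(\theta,\zeta)$, Lemma \ref{lem:pointwise} gives $\inn{g,\psi_c}\ab{Vf(\zeta)}\leq\exp(\avg\log b_c)$. By (\ref{eq:window}), we have $\inn{g,\psi_c}\to2^{d/4}$. Moreover, integrating in the coordinates $(x_\theta,\xi_\theta)$,
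\[
	\avg\int\ab{b_c-b}^2e^{-\pi\ab\zeta^2}\dd\zeta\leq\avg\big\|\,\ab{f_\theta}*\psi_c-\ab{f_\theta}\,\big\|_2^2,
\]
which tends to $0$ by dominated convergence. So along some sequence $c\to\infty$, we have $\avg\ab{b_c-b}\to0$ for almost every $\zeta$. For any $\varepsilon>0$,
\[
	\log b_c\leq\log(b+\varepsilon)+\frac{\ab{b_c-b}}\varepsilon,
\]
and hence $2^{d/4}\ab{Vf(\zeta)}\leq\exp(\avg\log(b+\varepsilon))$ for these $\zeta$. Letting $\varepsilon\to0$ and using monotone convergence finishes the proof. \qed

\subsection{The equality case of Theorem \ref{thm:main}}

If $f(x)=ce^{-\pi\ab x^2+b\cdot x}$, then $f$ is a multiple of a time-frequency shift of $g$. So every $\ab{f_\theta}$ is a translate of $\norm f_2\,g$, and equality holds. For the converse, suppose that equality holds. Then it holds in our application of Lemma \ref{lem:holder}, and it suffices to show that the Bargmann transform $F$ is the exponential of an affine function.

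First let $p\leq1$. For almost every $\theta$, the function $\ab{Vf}^{2p}$ agrees almost everywhere with the product of a function of $x_\theta$ and a function of $\xi_\theta$. Being continuous, it is such a product everywhere. On a ball where $F\neq0$, write $F=e^h$, so that $\log\ab{Vf}=\re h(z)-\pi\ab z^2/2$ with $z=e^{-i\theta}(x_\theta-i\xi_\theta)$. The mixed second derivatives of this function in $x_\theta$ and $\xi_\theta$ must vanish, and they equal $\im(e^{-2i\theta}\partial_j\partial_kh)$. As this holds for almost every $\theta$, we get $\partial_j\partial_kh=0$ for all $j,k$. So $h$ is affine, and $F=e^h$ on all of $\C^d$ by the identity theorem.

Now let $1<p<2$. For almost every $\theta$ we have $\int G_\theta\dd\zeta=m_\theta$, so equality holds in (\ref{eq:mixed}) for $u=f_\theta$. Then equality holds in Theorem \ref{thm:hy} for $f_\theta\,\phi_c(\cdot-x)$, for almost every $x$. It follows that $f_\theta(t)=c_\theta e^{-\pi t\cdot B_\theta t+b_\theta\cdot t}$ with $B_\theta$ real and symmetric, and $B_\theta$ is positive definite because $f_\theta\in L^2$. The Bargmann transform of this function is the exponential of a quadratic polynomial, whose quadratic part has the real matrix $\frac\pi2(I-B_\theta)(I+B_\theta)^{-1}$. But this transform is also $F(e^{-i\theta}z)$. So $F$ is the exponential of a quadratic polynomial, and the matrix $S$ of its quadratic part is such that $e^{-2i\theta}S$ is real for almost every $\theta$. Hence $S=0$. \qed

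\subsection{Proof of Proposition \ref{prop:uniform}}

Since $\mu$ is not uniform, there is some $k\geq1$ with $\omega:=\int e^{-2ik\theta}\dd\mu(\theta)\neq0$. Let $Q(x)=H_{2k}(\sqrt{2\pi}\,x_1)$, where $H_{2k}$ is the Hermite polynomial, so that $Qg$ lies in the range of $\Pi_{2k}$. The generating function $\sum_j H_j(y)t^j/j!=e^{2yt-t^2}$ shows that
\[
	q:=\frac{\int Qg^p}{\int g^p}=\frac{(2k)!}{k!}\left(\frac2p-1\right)^k>0.
\]
For small $\varepsilon\in\C$, let $f=(1+\varepsilon Q)g$. Then $\norm f_2=1+O(\ab\varepsilon^2)$ and $f_\theta=(1+\varepsilon e^{-2ik\theta}Q)g$. Since $p<2$, we have $\big|\ab{1+w}^p-1-p\re w\big|\leq C_p\ab w^2$ for all $w\in\C$. Therefore
\[
	\int\log\frac{\norm{f_\theta}_p}{\norm f_2}\dd\mu(\theta)=\log\norm g_p+q\re(\varepsilon\omega)+O(\ab\varepsilon^2).
\]
Taking $\varepsilon$ to be a small negative multiple of $\overline\omega$ and normalizing $f$ completes the proof. \qed

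\end{document}
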